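\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\St}{St}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Postnikov stages of manifolds with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the low-dimensional homotopy type of a triangulated manifold is controlled by the ratio between the number of vertices and the dimension. If a combinatorial $d$-manifold has $Rd$ vertices, then for every $k$ it has the same $k$-th Postnikov stage as a full subcomplex on $O(R\log 2R\,(k+\log 2R))$ vertices, where the implied constant is absolute. Hence the manifolds of all dimensions with a bounded ratio $R$ realize only finitely many $k$-th Postnikov stages. Together with an explicit construction, this determines up to logarithmic factors how many vertices a high-dimensional manifold needs in order to have a prescribed Postnikov stage. We also obtain a dimension-free bound for the torsion in homology, and we show that the covering type of a closed manifold can be an arbitrarily small fraction of the number of vertices of every combinatorial manifold in its homotopy type.
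\end{abstract}

\maketitle

\section{Introduction and results}

A \emph{combinatorial $d$-manifold} is a finite simplicial complex in which the link of every vertex is a PL-sphere of dimension $d-1$. All manifolds in this paper are closed and connected unless stated otherwise. What does the number $N$ of vertices of such a complex reveal about its topology?

The sphere can be triangulated with $d+2$ vertices. For $d\ge3$, Brehm and K\"uhnel \cite{BK} proved that a non-trivial fundamental group forces $N\ge 2d+3$, and Pave\v{s}i\'c \cite{P} proved that a non-free fundamental group forces $N\ge 3d+1$. These results suggest that in high dimensions the relevant quantity is the ratio $R=N/d$, and that each further increase of $R$ permits only a limited amount of new topology. The theory of face numbers confirms this for numbers of generators. The $k$-th Betti number is bounded in terms of $R$ and $k$ by the inequalities of Novik and Swartz \cite{NS}, and the rank of the fundamental group is bounded in terms of $R$ by a theorem of Murai and Novik \cite{MN}. Such inequalities say nothing about the order of torsion, about products and cohomology operations, or about the way in which cells are attached. We show that $R$ controls all of these as well.

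This section contains the statements. Section 2 collects the facts about full subcomplexes, random sets of vertices and the plus construction that we need, and the theorems are proved in Section 3.

For a set $W$ of vertices of $K$ we write $K(W)$ for the full subcomplex spanned by $W$. Logarithms are natural. Our main result is the following theorem, in which the bounds do not depend on the dimension.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $K$ be a combinatorial $d$-manifold with $Rd$ vertices, and let $k\ge1$.
\begin{itemize}
\item[(a)] There is a set $W$ of at most $CkR\log 2R$ vertices such that $H_i(K,K(W))=0$ for $i\le k+1$, with arbitrary local coefficients.
\item[(b)] There is a set $W$ of at most $CR\log 2R\,(k+\log 2R)$ vertices such that the inclusion $K(W)\hookrightarrow K$ is $(k+1)$-connected.
\end{itemize}
\end{theorem}

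The proof shows that a random set of vertices works. Since $C$ does not depend on $k$, the theorem has content even when $k$ is proportional to $d$. Linear growth in $k$ is optimal: $S^k\times S^{d-k}$ has a triangulation with $2d+4$ vertices \cite{KN}, while a complex with non-trivial $H_k$ has at least $k+2$ vertices.

The \emph{$k$-type} of a connected space is the homotopy type of its $k$-th Postnikov stage. It determines the homotopy and homology groups, the cup products and the cohomology operations in degrees at most $k$. There are finitely many complexes with a given number of vertices, so part (b) yields a finiteness theorem.

\begin{corollary}\label{cor:finite}
Fix $R$ and $k$. The combinatorial $d$-manifolds with at most $Rd$ vertices, taken over all dimensions $d$, have only finitely many $k$-types.
\end{corollary}

In the opposite direction, every finite complex can be approximated by manifolds with a linear number of vertices.

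\begin{theorem}\label{thm:construction}
Let $L$ be a connected simplicial complex with $n$ vertices, and let $d\ge n$. There is a combinatorial $d$-manifold $M$ with at most $n(d+3)$ vertices that contains $L$ as a full subcomplex, and there is a $(d-n+2)$-connected map $M\to L$ whose restriction to $L$ is homotopic to the identity.
\end{theorem}

The \emph{covering type} $\ct(X)$ of Karoubi and Weibel \cite{KW} equals the least number of vertices of a simplicial complex homotopy equivalent to $X$ \cite[Theorem 1.2]{GMP}. For a connected finite complex $X$, let $\ct_k(X)$ be the least number of vertices of a connected complex with the same $k$-type as $X$. Let $\Delta_{d,k}(X)$ be the least number of vertices of a combinatorial $d$-manifold with that $k$-type. The two theorems combine into the following estimate.

\begin{theorem}\label{thm:twosided}
Let $k\ge1$ and $n=\ct_k(X)$. For every $d\ge n+k$,
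\[
\frac{n\,d}{C\log 2n\,(k+\log 2n)}\;\le\;\Delta_{d,k}(X)\;\le\;n\,(d+3).
\]
The lower bound holds in every dimension $d$ in which the $k$-type is realized.
\end{theorem}

Thus, for fixed $k$, the coefficient of $d$ in the minimal number of vertices is a purely homotopical quantity, up to a logarithmic factor. We do not know whether this factor is necessary, nor whether $\Delta_{d,k}(X)/d$ converges.

By Theorem \ref{thm:main}, a lower bound for the number of vertices of arbitrary complexes can be converted into a bound for manifolds that is larger by a factor of order $d$. We give two examples. The first is an analogue for torsion of the inequalities for Betti numbers.

\begin{corollary}\label{cor:torsion}
There is an absolute constant $C'$ such that every combinatorial $d$-manifold $K$ with $Rd$ vertices satisfies
\[
\log|\Tors H_k(K;\ZZ)|\le (C'R\log 2R)^{k+1}\qquad\text{for all }k\ge1 .
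\]
\end{corollary}

For fixed $k$ this is sharp apart from the factor $\log 2R$. Indeed, by Newman's theorem \cite{N} and Theorem \ref{thm:construction}, every non-trivial finite abelian group $T$ occurs as $\Tors H_k$ in all large dimensions with $R\le C_k(\log|T|)^{1/(k+1)}$.

The second example concerns long cup products. It uses the uniformity in $k$ and a recent result on free involutions, which is stated in Section 3 and is not needed elsewhere.

\begin{corollary}\label{cor:height}
There is an absolute constant $c>0$ such that a combinatorial $d$-manifold with a class $x\in H^1(K;\ZZ_2)$ satisfying $x^m\neq0$ has at least $c\,e^{c\sqrt m}\,d$ vertices.
\end{corollary}

For comparison, the triangulations of projective spaces in \cite{AAK} give triangulations of $\RR P^m\times S^{d-m}$ with $e^{O(\sqrt m\log m)}d$ vertices.

Finally, it was observed in \cite{GMP} and \cite{P} that the covering type of a closed manifold appears to be close to the number of vertices in a minimal triangulation. For surfaces the two numbers differ by at most one \cite{BM}. We show that their ratio is unbounded in general, even if the manifold may be varied within its homotopy type. In particular, Theorem \ref{thm:twosided} gives information that no estimate of the covering type of the manifold can give.

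\begin{theorem}\label{thm:separation}
There is a constant $A$ such that for every $B$ there is a PL-manifold $M$, of some dimension $d$, with $\ct(M)\le Ad$ and such that every combinatorial manifold homotopy equivalent to $M$ has more than $Bd$ vertices.
\end{theorem}

Our method builds on earlier work. Adding vertices one at a time is the Morse-theoretic approach of Brehm and K\"uhnel \cite{BK}, and it also underlies \cite{P}. Bagchi and Datta \cite{BD} averaged it over all orderings of the vertices. Murai \cite{M} estimated these averages through graded Betti numbers; see also \cite{CSS,MN}. Lemma \ref{lem:field} below is a probabilistic form of this kind of estimate. We use it to show that, in a random ordering, all critical points of low index occur among the first few vertices. The main additional work lies in passing from one field to the integers and from homology to the fundamental group, without any loss that depends on $d$.

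\section{Preliminaries}

We refer to \cite{RS} for PL-topology and to \cite[Chapter 5]{BH} for Stanley--Reisner rings. Simplices are identified with their sets of vertices.

\subsection{Full subcomplexes}
For a complex $L$ and any set $A$, let $L(A)$ consist of the simplices of $L$ that are contained in $A$. It always contains the empty simplex, and $\widetilde H_{-1}(L(A))\ne0$ exactly when it has no vertices. If $v\notin A$ is a vertex of $L$, then
\begin{equation}\label{eq:add}
L(A\cup\{v\})=L(A)\cup v*\lk_L(v)(A),
\end{equation}
and the two parts intersect in $\lk_L(v)(A)$. A complex is \emph{$k$-acyclic} over a ring if its reduced homology with coefficients in that ring vanishes in degrees $-1,\dots,k$.

\begin{lemma}\label{lem:filtration}
Suppose that $L(A\cup B)$ is not $k$-acyclic over a field $\FF$. Then there is a possibly empty simplex $\tau\subseteq A$ of $L$, with $|\tau|\le k+1$, such that $\lk_L(\tau)(B)$ is not $k$-acyclic over $\FF$.
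\end{lemma}
\begin{proof}
Filter the augmented chain complex of $L(A\cup B)$ by the number of vertices that a simplex has outside $B$. The associated graded complex is the direct sum, over the simplices $\tau\subseteq A-B$, of the augmented chain complexes of $\lk_L(\tau)(B)$ shifted by $|\tau|$. Hence $\widetilde H_i(L(A\cup B))\neq0$ implies $\widetilde H_{i-|\tau|}(\lk_L(\tau)(B))\ne0$ for some $\tau$, and then $|\tau|\le i+1$.
\end{proof}

The next estimate is essentially due to Kalai \cite{K}.

\begin{lemma}\label{lem:hadamard}
If $L$ has at most $n$ vertices, then $|\Tors H_i(L;\ZZ)|\le (i+2)^{\frac12\binom{n}{i+1}}$.
\end{lemma}
\begin{proof}
The group in question is the torsion subgroup of the cokernel of the boundary matrix $\partial_{i+1}$. Its order divides every non-zero minor of the largest possible size. The matrix has at most $\binom n{i+1}$ rows and its columns have length $\sqrt{i+2}$, so Hadamard's inequality applies.
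\end{proof}

\subsection{Random full subcomplexes}
In this subsection and the next, $K$ is a combinatorial $d$-manifold with vertex set $V$, and $|V|=N=Rd$. Let $v_1,v_2,\dots$ be independent, uniformly distributed elements of $V$, and put $W_n=\{v_1,\dots,v_n\}$. A random set distributed as $W_n$ will be called a \emph{sample of size $n$}.

\begin{lemma}\label{lem:field}
Let $L$ be a triangulated $(D-1)$-sphere with vertices in $V$, let $\FF$ be a field, and let $0\le j\le\min(D,n)$. Then
\[
\mathbb E\,\dim\widetilde H_{j-1}(L(W_n);\FF)\le\binom nj\Bigl(1-\frac{D-j}{N}\Bigr)^{n-j}.
\]
\end{lemma}
\begin{proof}
We may assume that $\FF$ is infinite. Regard the Stanley--Reisner ring $\FF[L]$ as a module over $S=\FF[x_v:v\in V]$, with $x_v$ acting as zero if $v$ is not a vertex of $L$. Hochster's formula gives
\[
\sum_{A\subseteq V,\ |A|=a}\dim\widetilde H_{j-1}(L(A);\FF)=\dim\Tor^S_{a-j}(\FF[L],\FF)_a .
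\]
By Reisner's theorem $\FF[L]$ is Cohen--Macaulay, so it has a regular sequence of $D$ linear forms. Dividing $S$ and $\FF[L]$ by these forms does not change the Tor groups. It replaces $S$ by a polynomial ring in $N-D$ variables and $\FF[L]$ by a quotient $Q$ of that ring. Computing with the Koszul complex, we find that the sum above is at most
\[
\binom{N-D}{a-j}\dim Q_j\le\binom{N-D}{a-j}\frac{N^j}{j!}.
\]

For a given $a$-element set $A$, the probability that $W_n=A$ is $s(n,a)/N^n$, where $s(n,a)$ is the number of surjections from an $n$-element set to an $a$-element set. The sum $\sum_a s(n,a)\binom{N-D}{a-j}$ counts the words of length $n$, in an alphabet of $N-D+j$ letters, that contain each of $j$ specified letters. Choosing a position for each specified letter shows that there are at most $j!\binom nj(N-D+j)^{n-j}$ such words. Multiplication by $N^{j-n}/j!$ gives the result.
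\end{proof}

The lemma treats one field at a time, and there are far too many primes to add up the resulting probabilities. We circumvent this by letting one half of the sample single out a short list of primes, which the other half then eliminates. Put
\[
b(n)=\sum_{j=0}^{k+1}\binom nj\le\Bigl(\frac{en}{k+1}\Bigr)^{k+1}\qquad(n\ge k+1).
\]

\begin{proposition}\label{prop:integral}
Assume that $d\ge4(k+1)$ and $n\ge8(k+1)$, and let $L$ be the link of a vertex of $K$. The probability that $L(W_n)$ is not $k$-acyclic over $\ZZ$ is at most $2b(n)^5e^{-n/8R}$.
\end{proposition}
\begin{proof}
Write $b=b(n)$ and $\eps=be^{-n/8R}$. We first record a consequence of Lemma \ref{lem:field}.
\begin{itemize}
\item[$(*)$] Let $\FF$ be a field, let $\tau$ be a simplex of $L$ with $|\tau|\le k+1$, and let $B$ be a sample of size $m$, where $n/2-k-1\le m\le n$. Then $\lk_L(\tau)(B)$ fails to be $k$-acyclic over $\FF$ with probability at most $\eps$.
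\end{itemize}
Indeed, the lemma applies with $D=d-|\tau|$. For $j\le k+1$ we have $D-j\ge d/2$ and $m-j\ge n/4$, and we sum over $j$.

Split $\{1,\dots,n\}$ into sets $I$ and $I'$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For a set $J$ of indices write $W_J=\{v_i:i\in J\}$. If $L(W_n)$ is not $k$-acyclic over $\ZZ$, then it is not $k$-acyclic over $\FF_p$ for some prime $p$. By Lemma \ref{lem:filtration}, there is then a set $J\subseteq I'$ with $|J|\le k+1$ for which the following event $E_J$ occurs: $W_J$ is a simplex of $L$, and for some prime $p$ neither
\[
X_J=\lk_L(W_J)(W_I)\qquad\text{nor}\qquad L(W_n)
\]
is $k$-acyclic over $\FF_p$.

Fix $J$. Conditioning on the $v_i$ with $i\in J$ and using $(*)$, we see that $X_J$ is defined but not $k$-acyclic over $\QQ$ with probability at most $\eps$.

Now condition on the $v_i$ with $i\in I\cup J$, and suppose that $X_J$ is defined and $k$-acyclic over $\QQ$. A prime $p$ as in $E_J$ must divide the order of the finite group $\bigoplus_{i\le k}\widetilde H_i(X_J;\ZZ)$. By Lemma \ref{lem:hadamard} there are at most $\frac12b\log_2(k+2)\le b^2$ such primes, and they are determined by the conditioning. For each of them, apply Lemma \ref{lem:filtration} with the fixed set $A=W_{I\cup J}$ and the independent sample $B=W_{I'-J}$. There are at most $b$ choices of $\tau$. So by $(*)$, the conditional probability that $L(W_n)$ is not $k$-acyclic over $\FF_p$ is at most $b\eps$.

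Thus $E_J$ has probability at most $\eps+b^3\eps$. Summing over the at most $b$ sets $J$ completes the proof.
\end{proof}

\subsection{An extension property}
Let $\DD$ be the poset of simplices of $K$ with at least $d-1$ vertices. Its order complex $|\DD|$ is a subdivision of the $2$-skeleton of the dual cell decomposition of $K$. In particular, the inclusion $|\DD|\hookrightarrow|K|$ induces an isomorphism of fundamental groups.

A small sample is disjoint from most simplices in $\DD$ when $d$ is large and $R$ is fixed. We will therefore work with vertices that can be joined to most small faces of a given simplex. For $\sigma\in\DD$, $\rho\subseteq V$ and $q\ge0$, let $\eps_q(\rho,\sigma)$ be the probability that $\rho\cup\{a_1,\dots,a_q\}$ is not a simplex of $K$, where $a_1,\dots,a_q$ are independent uniform vertices of $\sigma$. Then $\eps_q(\rho,\sigma)=0$ if $\rho\subseteq\sigma$, and $\rho$ is a simplex if $\eps_q(\rho,\sigma)<1$. If $\sigma\subseteq\sigma'$ lie in $\DD$, then their uniform distributions differ by at most $2/d$ in total variation, so
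\begin{equation}\label{eq:stable}
|\eps_q(\rho,\sigma)-\eps_q(\rho,\sigma')|\le 2q/d .
\end{equation}

Put $\eta_0=10^{-1}$, $\eta_1=10^{-3}$ and $\eta_2=10^{-5}$. We say that $W\subseteq V$ has the \emph{extension property} if the following holds for all $q\in\{0,1,2\}$ and all $\sigma\in\DD$. Whenever $\rho_1,\dots,\rho_4$ are possibly empty subsets of $W$, with at most two elements each, and
\[
\sum_{i=1}^4\eps_{q+1}(\rho_i,\sigma)\le\eta_q,
\]
there is a vertex $v\in W$ such that $\eps_q(\rho_i\cup\{v\},\sigma)\le5\eta_q$ for all $i$.

The proof of the next lemma is in the spirit of dependent random choice \cite{FS}. It avoids any summation over the simplices in $\DD$.

\begin{lemma}\label{lem:extension}
Let $d\ge2$, $n>8$ and $t=\lceil10^{10}\log 8n\rceil$. The probability that $W_n$ does not have the extension property is at most
\[
24(n+1)^8(2R)^{2t}e^{-(n-8)/4R}.
\]
\end{lemma}
\begin{proof}
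Fix $q$ and write $\eta=\eta_q$. Fix also the at most eight indices that specify $\rho_1,\dots,\rho_4$, and condition on the corresponding vertices. There are at most $3(n+1)^8$ such choices.

Say that a pair $(v,\mathbf a)\in V\times V^q$ \emph{fails} if, for some $i$, the set formed by $\rho_i$, $v$ and the entries of $\mathbf a$ is not a simplex. For $\alpha=(\mathbf a_1,\dots,\mathbf a_t)\in V^{qt}$, let $S(\alpha)$ be the set of all $v\in V$ such that at most $4\eta t$ of the pairs $(v,\mathbf a_j)$ fail. Call $\alpha$ \emph{missed} if $|S(\alpha)|\ge d/4$ and $S(\alpha)\cap W_n=\emptyset$. Each $\alpha$ is missed with probability at most $e^{-(n-8)/4R}$. By Markov's inequality, apart from an event of probability at most $8(2R)^{2t}e^{-(n-8)/4R}$, no more than $\frac18(d/2)^{qt}$ sequences are missed. We show that this implies the required conclusion for every $\sigma$.

Let $\sigma\in\DD$ satisfy $\sum_i\eps_{q+1}(\rho_i,\sigma)\le\eta$, and choose $\alpha$ uniformly from $\sigma^{qt}$. We make three observations.

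First, the proportion of failing pairs $(v,\mathbf a_j)$ with $v\in\sigma$ and $j\le t$ has expectation at most $\eta$. With probability at least $1/2$ it is at most $2\eta$. In that case $S(\alpha)$ contains at least half of $\sigma$, so $|S(\alpha)|\ge d/4$.

Second, $\alpha$ is missed with probability at most $1/8$, because $|\sigma|\ge d/2$.

Third, let $f(v)$ be the probability that $(v,\mathbf a)$ fails for a uniform $\mathbf a\in\sigma^q$. By Hoeffding's inequality, a vertex with $f(v)>5\eta$ lies in $S(\alpha)$ with probability at most $e^{-2\eta^2t}\le1/(8n)$. So with probability at least $7/8$, no such vertex of $W_n$ lies in $S(\alpha)$.

Consequently there is an $\alpha$ for which $S(\alpha)\cap W_n$ is non-empty and all its elements satisfy $f(v)\le5\eta$. Any one of them is the required vertex.
\end{proof}

\subsection{The plus construction}
Let $X$ be a connected finite complex, and let $P$ be a perfect normal subgroup of $\pi_1(X)$ that is normally generated by finitely many elements. Quillen's plus construction attaches finitely many cells to $X$ and produces an acyclic map $X\to X^+$ whose kernel on fundamental groups is $P$. These properties determine $X^+$ up to homotopy equivalence. We will use the following fact: if $X$ is a closed PL-manifold of dimension $d\ge5$, then $X^+$ is homotopy equivalent to a closed PL-manifold of dimension $d$. See \cite[Theorem 3.1]{GT} and \cite[Theorem 3.2]{SY}.

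\begin{lemma}\label{lem:group}
There is a finitely presented group $G$ with perfect normal subgroups $P_1,P_2,\dots$, each normally generated by finitely many elements, such that the groups $G/P_m$ are pairwise non-isomorphic.
\end{lemma}
\begin{proof}
Let $\Lambda=\FF_3[x,x^{-1},(1+x)^{-1}]$ and $\Gamma=\Lambda\rtimes\ZZ^2$, where the two generators of $\ZZ^2$ act by multiplication by $x$ and by $1+x$. The group $\Gamma$ is obtained from Baumslag's finitely presented metabelian group \cite{B} by adding one relation. Hence the group ring $\FF_2[\Gamma]$ is a finitely presented ring. By a theorem of Krsti\'c and McCool \cite{KM}, the Steinberg group $G=\St_5(\FF_2[\Gamma])$ is finitely presented. Denote its standard generators by $x_{ij}(\cdot)$.

Let $g_m\in\Gamma$ be the element $(x-1)^m$ of $\Lambda$. It has order three, so $e_m=g_m+g_m^2$ is an idempotent of $\FF_2[\Gamma]$. Therefore $x_{ij}(e_m)=[x_{il}(e_m),x_{lj}(e_m)]$ for distinct $i,j,l$, and the normal closure $P_m$ of the elements $x_{ij}(e_m)$ is perfect. The Steinberg relations show that $P_m$ contains $x_{ij}(a)$ for every $a$ in the two-sided ideal generated by $e_m$. This ideal is also generated by $g_m-1$, so
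\[
G/P_m=\St_5(\FF_2[\Gamma_m]),\qquad \Gamma_m=\bigl(\Lambda/(x-1)^m\bigr)\rtimes\ZZ^2 .
\]

Let $m<m'$. Then $P_{m'}\subseteq P_m$, and $\Gamma_{m'}$ has a finite quotient $Q$ in which $g_m$ is non-trivial. The resulting homomorphism from $G/P_{m'}$ to the finite group $H=\mathrm{GL}_5(\FF_2[Q])$ is non-trivial on $x_{12}(e_m)$. Thus $G/P_{m'}$ has strictly more homomorphisms to $H$ than its quotient $G/P_m$ has, and the two groups are not isomorphic.
\end{proof}

\section{Proofs}

We begin with the main theorem, from which all the lower bounds follow.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $\lambda=\log 2R$, so that $\lambda\ge\log2$, and let $C_0$ be a sufficiently large absolute constant. Let
\[
n=\lceil C_0kR\lambda\rceil\ \text{ in case (a)},\qquad
n=\lceil C_0R\lambda(k+\lambda)\rceil\ \text{ in case (b)}.
\]
If $n\ge N$ we take $W=V$. Otherwise $d>n/R\ge C_0k\log2$, so we may assume that $d\ge10^5$, $d\ge4(k+1)$ and $n\ge8(k+1)$. We will show that $W=W_n$ has the required property with probability at least $1/2$.

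\emph{Homology.} The vertex $v_{m+1}$ is independent of $W_m$. By Proposition \ref{prop:integral}, the probability that $\lk(v_{m+1})(W_m)$ is not $k$-acyclic over $\ZZ$ for some $m\ge n$ is at most
\[
\sum_{m\ge n}2b(m)^5e^{-m/8R}.
\]
For $m\ge n$ the number $y=m/((k+1)R)$ is at least $C_0\lambda/2$. For large $C_0$ this gives $5\log(eyR)\le y/16$, and therefore $b(m)^5\le e^{m/16R}$. So the sum is at most
\[
2(1+16R)e^{-n/16R}\le 34R\,e^{-C_0\lambda/16}\le 1/4 .
\]

Suppose that all these links are $k$-acyclic and that $W_m=V$ for large $m$, which holds almost surely. Let $\widetilde K$ be the universal cover of $K$, and let $\widetilde K_m$ be the preimage of $K(W_m)$. If $v_{m+1}\in W_m$, then $\widetilde K_{m+1}=\widetilde K_m$. Otherwise, by \eqref{eq:add}, the complex $\widetilde K_{m+1}$ is obtained from $\widetilde K_m$ by attaching cones on copies of $\lk(v_{m+1})(W_m)$, one for each lift of $v_{m+1}$. In both cases $H_i(\widetilde K_{m+1},\widetilde K_m;\ZZ)=0$ for $i\le k+1$. It follows that
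\begin{equation}\label{eq:cover}
H_i(\widetilde K,\widetilde K_n;\ZZ)=0\qquad\text{for }i\le k+1 .
\end{equation}
The relative chain complex consists of free $\ZZ[\pi_1K]$-modules. Hence the homology of the pair $(K,K(W))$ vanishes in the same range for all local coefficients, which proves (a).

\emph{The fundamental group.} Now consider case (b), and write $X=K(W)$. By \eqref{eq:cover} the complex $\widetilde K_n$ is connected, so $X$ is connected and $\pi_1(X)\to\pi_1(K)$ is surjective. If this map is also injective, then $\widetilde K_n$ is simply connected, and (b) follows from \eqref{eq:cover} and the relative Hurewicz theorem. It remains to prove injectivity.

The logarithm of the bound in Lemma \ref{lem:extension} is at most $C_1\lambda\log n-n/8R$ for an absolute constant $C_1$. We have $\log n=O((k+\lambda)\log C_0)$ and $n/R\ge C_0\lambda(k+\lambda)$. So for large $C_0$ the set $W$ has the extension property with probability at least $3/4$. Assume that it does.

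Let $\sigma\in\DD$. We say that $w\in W$ \emph{sees} $\sigma$ if $\eps_2(\{w\},\sigma)\le10^{-4}$. A \emph{bridge} from $w$ to $w'$ over $\sigma$ is a vertex $v\in W$ such that
\[
\eps_1(\{w,v\},\sigma)\le10^{-2}\qquad\text{and}\qquad\eps_1(\{w',v\},\sigma)\le10^{-2}.
\]
A bridge defines a possibly degenerate edge path $w,v,w'$ in $X$. We claim the following.
\begin{itemize}
\item[(i)] There is a vertex $w\in W$ that sees every $\sigma'\in\DD$ containing $\sigma$.
\item[(ii)] If $w_1,w_2,w_3$ see $\sigma$, then there is a vertex $v\in W$ that is a bridge between any two of them over every $\sigma'\in\DD$ containing $\sigma$.
\item[(iii)] Any two bridges from $w$ to $w'$ over $\sigma$ define paths that are homotopic in $X$ relative to their endpoints.
\end{itemize}
For (i), apply the extension property with $q=2$ and all $\rho_i$ empty. For (ii), apply it with $q=1$ to the sets $\{w_1\},\{w_2\},\{w_3\},\emptyset$. In both cases \eqref{eq:stable} and $d\ge10^5$ allow us to pass from $\sigma$ to $\sigma'$. For (iii), let $v,v'$ be the two bridges, and apply the property with $q=0$ to $\{w,v\}$, $\{w',v\}$, $\{w,v'\}$ and $\{w',v'\}$. We obtain a vertex $u\in W$ whose closed star in $X$ contains both paths.

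Thus any two vertices $w,w'$ that see $\sigma$ are joined by a well-defined homotopy class $\gamma_\sigma(w,w')$ of paths in $X$. By (ii),
\[
\gamma_\sigma(w_1,w_2)\,\gamma_\sigma(w_2,w_3)=\gamma_\sigma(w_1,w_3),
\]
and $\gamma_\sigma(w,w')=\gamma_{\sigma'}(w,w')$ whenever $\sigma\subseteq\sigma'$ and both vertices see both simplices. If $w,w'\in\sigma\cap W$, then they see $\sigma$ and $w$ itself is a bridge. In that case $\gamma_\sigma(w,w')$ is the class of the edge $ww'$.

Let $\widehat X\to X$ be the universal covering, and let $\widehat X_w$ be its fibre over $w$. Lifting the paths $\gamma_\sigma$ identifies the fibres over all the vertices that see $\sigma$ with one set $F_\sigma$. For $\sigma\subseteq\sigma'$, a vertex that sees both simplices gives a bijection $F_\sigma\to F_{\sigma'}$. Such a vertex exists by (i), and the bijection does not depend on its choice. These bijections compose correctly along chains in $\DD$, because by (i) a single vertex sees all the members of a chain. Therefore the sets $F_\sigma$ define a covering of $|\DD|$.

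Let $w_0,w_1,\dots,w_\ell=w_0$ be an edge loop in $X$ that is null-homotopic in $K$. With indices taken modulo $\ell$, choose a $d$-simplex $\sigma_i$ containing $w_i$ and $w_{i+1}$. Join $\sigma_{i-1}$ to $\sigma_i$ by a path in $|\DD|$ through simplices of dimensions $d$ and $d-1$ that contain $w_i$. This is possible because $\lk(w_i)$ is a sphere. The $i$-th path lies in the star of $w_i$, so the resulting loop in $|\DD|$ is freely homotopic in $K$ to the given loop. It is therefore null-homotopic in $|\DD|$, and its monodromy is trivial.

On the other hand, along the $i$-th path all the sets $F_\sigma$ are identified with $\widehat X_{w_i}$. At $\sigma_i$ we pass from $\widehat X_{w_i}$ to $\widehat X_{w_{i+1}}$ by lifting the edge $w_iw_{i+1}$. So this monodromy is the monodromy of the given loop in the universal covering of $X$. Hence the given loop is null-homotopic in $X$, and (b) is proved.
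\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:finite}]
A $(k+1)$-connected map induces an equivalence of $k$-th Postnikov stages. So by Theorem \ref{thm:main}(b), each of the manifolds has the $k$-type of a complex whose number of vertices is bounded in terms of $R$ and $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:construction}]
If $L$ is a simplex, take the boundary of a $(d+1)$-simplex. Otherwise let $U$ be the vertex set of $L$, and let $\overline U$ be a disjoint copy of $U$. The \emph{Bier sphere} $\Sigma$ of $L$ consists of the sets $\sigma\cup\overline\tau$ such that
\[
\sigma\in L,\qquad U-\tau\notin L,\qquad \sigma\cap\tau=\emptyset .
\]
It is a PL-sphere of dimension $n-2$ \cite{BPSZ}, and $\Sigma(U)=L$. Let $h\colon|\Sigma|\to[-1,1]$ be linear on simplices, with value $1$ on $U$ and value $-1$ on $\overline U$.

Put $r=d-n+3$, and let $e_0,\dots,e_r$ be the standard basis of $\RR^{r+1}$. Let $F$ be the cone from the origin over the boundary of the simplex with vertices $2e_0,\dots,2e_r$. It is an $r$-ball. So $Y=|\Sigma|\times F$ is a PL-manifold with boundary, of dimension $d+1$, and it is decomposed into products of simplices. The function
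\[
g(x,y)=y_0+\dots+y_r-h(x)
\]
is affine on these cells and is at least $1$ on $\partial Y$. It equals $-1$ at the vertices $(u,0)$ with $u\in U$, and it is positive at all other vertices.

Triangulate $Y$ without new vertices \cite[Proposition 2.9]{RS}. The vertices at which $g$ is negative span the full subcomplex $L\times\{0\}$. Hence $P=\{g\le0\}$ is a derived neighbourhood, and thus a regular neighbourhood, of $L\times\{0\}$ in the interior of $Y$. Its boundary $M=g^{-1}(0)$ is a closed PL-manifold of dimension $d$. The complement of $L\times\{0\}$ in $P$ deformation retracts to $M$, and $\dim L\le n-2$. By general position, the inclusion of $M$ in $P\simeq|L|$ is $(d-n+2)$-connected.

Intersecting $M$ with the original product cells decomposes it into convex polytopes. Their vertices correspond to the edges of the product cells along which $g$ changes sign. Such an edge joins a vertex $(u,0)$, with $u\in U$, either to one of the $r+1$ vertices $(u,2e_j)$ or to one of at most $n-1$ vertices $(\overline w,0)$. So there are at most $n(r+n)=n(d+3)$ vertices. Triangulating the polytopes without new vertices gives a combinatorial triangulation of $M$. It contains $L\times\{e_0\}$ as a full subcomplex, and this copy of $L$ can be moved to $L\times\{0\}$ inside $P$ along straight lines.
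\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:twosided}]
The upper bound is Theorem \ref{thm:construction}, applied to a complex that realizes $\ct_k(X)$. For the lower bound, let $K$ be a combinatorial $d$-manifold with $Rd$ vertices and with the $k$-type of $X$. By Theorem \ref{thm:main}(b),
\[
n\le CR\log 2R\,(k+\log 2R).
\]
If $R\le n$, we may replace $\log 2R$ by $\log 2n$, which gives the claim. If $R>n$, the claim is immediate.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:torsion}]
Choose $W$ as in Theorem \ref{thm:main}(a), so that $H_k(K;\ZZ)\cong H_k(K(W);\ZZ)$. By Lemma \ref{lem:hadamard}, the logarithm of the order of the torsion subgroup is at most
\[
\tfrac12\log(k+2)\binom{|W|}{k+1}\le\tfrac12\log(k+2)\,(eCR\log 2R)^{k+1}.
\]
We may take $C'=2eC$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:height}]
We use the topological form of the Figiel--Lindenstrauss--Milman inequality; see \cite[Section 12.4]{Z}, and \cite{FHV} for background. We need it in the following form. There is an absolute constant $C_2$ such that, if a simplicial complex with a free simplicial involution has at most $2n$ vertices and at most $2n$ maximal simplices, and if the $m$-th power of the characteristic class of the involution is non-zero, then $m\le C_2\log^2 2n$.

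Let $K$ have $Rd$ vertices. Apply Theorem \ref{thm:main}(a) with $k=m$, and put $n=|W|$. Then $x^m$ restricts non-trivially to $K(W)$. Let $Z$ be the double cover of $K(W)$ defined by $x$. Let $Z'\supseteq Z$ be the complex generated by the $2n$ sets that consist of a vertex of $Z$ and all its neighbours. Since $K(W)$ is a simplicial complex, none of these sets contains two vertices that are interchanged by the involution. So the involution is free on $Z'$, and the $m$-th power of its characteristic class is non-zero. Therefore
\[
e^{\sqrt{m/C_2}}\le 2n\le 2CmR\log 2R\le4CmR^2 ,
\]
and this gives $R\ge c\,e^{c\sqrt m}$ for a suitable $c>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:separation}]
Take $G$ and $P_m$ from Lemma \ref{lem:group}. Fix a connected complex $L$ with fundamental group $G$, let $n$ be its number of vertices, and put $A=2n$.

Let $B$ be given. By Corollary \ref{cor:finite} there is an $m$ such that, for every $d$, no combinatorial $d$-manifold with at most $Bd$ vertices has fundamental group $G/P_m$. Choose a finite simplicial complex $L^+\supseteq L$ that realizes the plus construction with respect to $P_m$, and let $n^+$ be its number of vertices.

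For large $d$, let $M_0\supseteq L$ be the manifold from Theorem \ref{thm:construction}. The inclusion of $L$ in $M_0$ induces an isomorphism of fundamental groups. Since $L$ is full in $M_0$, the union $M_0\cup_LL^+$ is a simplicial complex. Acyclicity of a cofibration is preserved by pushouts, so this union is the plus construction of $M_0$ with respect to $P_m$. It is therefore homotopy equivalent to a closed PL-manifold $M$ of dimension $d$. If $d$ is large enough, then
\[
\ct(M)\le n(d+3)+n^+\le Ad .
\]
Every closed manifold homotopy equivalent to $M$ has dimension $d$ and fundamental group $G/P_m$. By the choice of $m$, each of its combinatorial triangulations has more than $Bd$ vertices.
\end{proof}

\end{document}
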